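\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Counting Rich Words by Halves of Palindromes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A word of length $n$ is rich if it has $n$ distinct non-empty palindromic
factors, which is the largest number possible. Let $R_n(q)$ count the rich words
of length $n$ over $q$ letters. Rukavicka proved that
$\lim_{n\to\infty}\sqrt[n]{R_n(q)}=1$ for every $q$. We give a short, direct and
self-contained proof. Repeatedly deleting the right half of the longest
palindromic suffix erases a rich word in $o(n)$ steps, and each step can be
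undone from the length of the deleted half and the center of the palindrome.
\end{abstract}

\section{Introduction}
Droubay, Justin and Pirillo \cite{DrJuPi} observed that at most $n+1$ distinct
palindromes, the empty one included, occur in a word of length $n$. Words with
exactly $n+1$ of them are called \emph{rich} \cite{GlJuWiZa}. We are concerned
with the number $R_n(q)$ of rich words of length $n$ over $q$ letters.

Early bounds on this number are due to Vesti \cite{Vesti} and to Guo, Shallit
and Shur \cite{GuShSh}. In \cite{Ruk17}, Rukavicka showed that the language of
rich words is \emph{small}, that is,
\begin{equation}\label{eq_main}
\lim_{n\to\infty}\sqrt[n]{R_n(q)}=1\,.
\end{equation}
His proof removes longest palindromic suffixes one after another, which cuts a
rich word into $\mathcal{O}(n/\ln n)$ distinct palindromes. Half of each
palindrome is a rich word that remains to be specified, so the outcome is a
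recursive inequality for $R_n(q)$. That inequality improves any bound $h$ on the
growth rate to $\sqrt h$. Since the growth rate exists by Fekete's lemma, it
must be $1$. An explicit bound involving the iterated logarithm is extracted
from the same recursion in \cite{Ruk25}.

Recently Gabri\'c \cite{Gab} obtained the much stronger result
$\ln R_n(q)=\Theta(n^{2/3})$ for fixed $q\geq 2$. For the upper bound he
predicts each letter from the longest palindromic suffix of the preceding prefix
and encodes the wrong predictions. To control these, he uses the Fine--Wilf
theorem and a weighted induction on the tree of palindromic factors.

Our contribution is a simpler proof of (\ref{eq_main}), see
Theorem~\ref{th_main}. We change the factorization of \cite{Ruk17} in one
respect: we remove only the \emph{right half} of the longest palindromic suffix.
The left half stays in the word, so the removed letters, apart from the central
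one, need not be specified at all. Rich words can then be counted by a single
binomial sum. The recursive inequality, the passage from $h$ to $\sqrt h$ and
Fekete's lemma all become unnecessary, and so does the fact that factors of rich
words are rich.

Several ingredients are borrowed. Lemma~\ref{lem_distinct} comes from
\cite{DrJuPi}; we include its proof. The ideas of iterating on the longest
palindromic suffix, and of bounding the number of steps by the distinctness of
the palindromes, come from \cite{Ruk17}. The way we estimate the binomial sum is
standard and is also used there. Describing a block as the mirror image of
earlier text is the principle of the reversed Lempel--Ziv factorization of
Kolpakov and Kucherov \cite{KoKu}.

Section~\ref{sec_prelim} fixes the notation and proves the one property of rich
words that we need. Section~\ref{sec_fact} introduces the factorization, and
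Section~\ref{sec_small} contains the count.

\section{Preliminaries}\label{sec_prelim}
Since $R_n(1)=1$, we fix an alphabet $A$ with $q\geq 2$ letters. We write $|w|$
for the length of a word $w$, $\widetilde w$ for its reversal, and $\varepsilon$
for the empty word. A \emph{factor} of $w$ is a block of consecutive letters of
$w$, and $w$ is a \emph{palindrome} if $w=\widetilde w$. A word $w$ is
\emph{rich} if it has $|w|$ distinct non-empty palindromic factors.

A non-empty palindrome $s$ can be written in exactly one way as
\[
s=v\,a\,\widetilde v\qquad\mbox{with } a\in A\cup\{\varepsilon\}.
\]
We call $a$ the \emph{center} of $s$ and $a\widetilde v$ the \emph{right half}
of $s$. The right half has length at least $|s|/2$; in particular it is
non-empty.

\begin{lemma}[\cite{DrJuPi}]\label{lem_distinct}
Distinct non-empty prefixes of a rich word have distinct longest palindromic
suffixes.
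\end{lemma}
\begin{proof}
Let $s$ be a non-empty palindromic factor of a rich word $w$, and let $u$ be the
shortest prefix of $w$ ending with $s$. A longer palindromic suffix of $u$ would
end with $s$, hence also begin with $s$, contrary to the minimality of $u$. So
$s$ is the longest palindromic suffix of $u$. Thus taking the longest
palindromic suffix maps the $|w|$ non-empty prefixes onto the $|w|$ non-empty
palindromic factors, and this map must be injective.
\end{proof}

\section{Factorization of rich words into halves of palindromes}\label{sec_fact}
Take a non-empty word, delete the right half of its longest palindromic suffix,
and repeat with the remaining prefix until nothing is left. Listing the deleted
pieces from left to right gives the following factorization.

\begin{definition}\label{def_half}
The half factorization of a non-empty word $w$ is $w=h_1h_2\cdots h_p$, where
$h_i$ is the right half of the longest palindromic suffix $s_i$ of the non-empty
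prefix $h_1h_2\cdots h_i$. We call $h_1,\dots,h_p$ the pieces of $w$.
\end{definition}

For example, $00101101=0\cdot 0\cdot 1\cdot 01\cdot 101$. The palindromes $s_i$
are $0$, $00$, $1$, $101$, $101101$, and their centers are $0$, $\varepsilon$,
$1$, $0$, $\varepsilon$.

\begin{proposition}\label{prop_few}
For every integer $k\geq 1$, a rich word of length $n\geq 1$ has at most
$n/k+q^{2k}$ pieces.
\end{proposition}
\begin{proof}
At most $n/k$ pieces have length $k$ or more. If $|h_i|<k$, then $|s_i|<2k$. The
$s_i$ are distinct by Lemma~\ref{lem_distinct}, and fewer than $q^{2k}$ words
are shorter than $2k$. Hence fewer than $q^{2k}$ pieces are shorter than $k$.
\end{proof}

\section{The language of rich words is small}\label{sec_small}
It remains to count the words with few pieces. Richness plays no role in this
step.

\begin{proposition}\label{prop_count}
At most $\binom np(q+1)^p$ words of length $n\geq 1$ have exactly $p$ pieces.
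\end{proposition}
\begin{proof}
Record the $p$ positions at which the pieces end, and the centers
$a_1,\dots,a_p\in A\cup\{\varepsilon\}$ of $s_1,\dots,s_p$. There are at most
$\binom np(q+1)^p$ possible records, and the record determines the pieces from
left to right. Indeed, $h_1\cdots h_i$ ends with $s_i=v\,a_i\,\widetilde v$,
where $h_i=a_i\widetilde v$. So $v$ is the suffix of length $|h_i|-|a_i|$ of the
already known word $h_1\cdots h_{i-1}$, and this gives $h_i$.
\end{proof}

The two propositions together give the theorem of \cite{Ruk17}.

\begin{theorem}\label{th_main}
For every alphabet size $q$ we have
$\lim\limits_{n\to\infty}\sqrt[n]{R_n(q)}=1$.
\end{theorem}
\begin{proof}
Fix an integer $k\geq 1$ and put $m=n/k+q^{2k}$. We apply
Propositions~\ref{prop_few} and~\ref{prop_count}, then the inequality
$k^{m-p}\geq 1$ for $p\leq m$, and finally the binomial theorem:
\begin{equation}\label{eq_bound}
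\begin{split}
R_n(q)&\leq\sum_{1\leq p\leq m}\binom np(q+1)^p\\
&\leq\sum_{p=0}^{n}\binom np(q+1)^p\,k^{m-p}
=k^{m}\Bigl(1+\frac{q+1}{k}\Bigr)^{n}.
\end{split}
\end{equation}
Since $m/n\to 1/k$ as $n\to\infty$, it follows that
\[
\limsup_{n\to\infty}\sqrt[n]{R_n(q)}\leq k^{1/k}\Bigl(1+\frac{q+1}{k}\Bigr).
\]
The right-hand side tends to $1$ as $k\to\infty$. On the other hand
$R_n(q)\geq 1$, because the $n$th power of a letter is rich.
\end{proof}

\begin{remark}
Inequality (\ref{eq_bound}) holds for all $n,k\geq 1$. For large $n$ we may take
$k=\lfloor\frac14\log_q n\rfloor$. Then $q^{2k}\leq\sqrt n$, and for fixed $q$
we get
\[
\ln R_n(q)\leq\Bigl(\frac nk+\sqrt n\Bigr)\ln k+\frac{(q+1)n}{k}
=\mathcal{O}\Bigl(\frac{n\ln\ln n}{\ln n}\Bigr).
\]
This is stronger than the bound of \cite{Ruk25}, though far from the true order
$n^{2/3}$ found in \cite{Gab}.
\end{remark}

\end{document}
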